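\documentclass[12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\wg{\widetilde{g}}
\newcommand\col{\operatorname{col}}
\newcommand\row{\operatorname{row}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\Par{\operatorname{Par}}
\newcommand\wt{\operatorname{wt}}
\newcommand\lm{{\lambda/\mu}}

\title[A short proof of the flagged Jacobi--Trudi formulas]
{A short proof of the Jacobi--Trudi formulas for flagged refined dual stable
  Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Flagged refined dual stable Grothendieck polynomials enumerate reverse plane
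  partitions of skew shape whose entries are bounded from below and above in
  each row, or in each column. Kim expressed them by two determinants of
  Jacobi--Trudi type, thereby settling a conjecture of Grinberg. We prove both
  formulas, under the original hypotheses, by one short induction. Deleting all
  occurrences of the largest allowed entry gives a branching rule for the
  reverse plane partitions, and row operations give the same rule for the
  determinants.
\end{abstract}

\maketitle

\section{Introduction}

The two Jacobi--Trudi formulas write a skew Schur function as a determinant of
complete homogeneous symmetric functions $h_k$, or of elementary symmetric
functions $e_k$. Both have flagged versions, due to Gessel and to Wachs (see
\cite{Wachs}), in which the entries of the tableaux are bounded row by row or
column by column.

Replacing tableaux by reverse plane partitions leads to the dual stable
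Grothendieck polynomials of Lam and Pylyavskyy \cite{LP}, and to their
refinement $\wg_\lm(x;t)$ by Galashin, Grinberg, and Liu \cite{GGL}. Grinberg
conjectured a determinant of $e_k$'s for $\wg_\lm(x;t)$, which was established
by Amanov and Yeliussizov \cite{AY} and by Kim \cite{Kim1}. A determinant of
$h_k$'s was found in \cite{AY,Iwao} when all $t_i$ are equal, and in
\cite{Kim2,MS} in general. The following theorem of Kim contains these formulas
and allows flags. The notation is explained in Section~\ref{sec:prelim}.

\begin{thm}\cite[Theorem~1.4]{Kim2}\label{thm:main}
  Let $\lambda,\mu\in\Par_n$ and $\alpha,\beta\in\NN^n$. If
  $\alpha_i\le\alpha_{i+1}+1$ and $\beta_i\le\beta_{i+1}+1$ for every $i<n$ with
  $\mu_i<\lambda_{i+1}$, then
  \begin{equation}\label{eq:e}
    \wg_{\lambda'/\mu'}^{\col(\alpha,\beta)}(x;t)=\det\left(
      e_{\lambda_i-\mu_j-i+j}[X_{(\alpha_j,\beta_i]}+T_{\lambda_i-1}-T_{\mu_j}]
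    \right)_{1\le i,j\le n}.
  \end{equation}
  If $\alpha_i\le\alpha_{i+1}$ and $\beta_i\le\beta_{i+1}$ for every $i<n$ with
  $\mu_i<\lambda_{i+1}$, then
  \begin{equation}\label{eq:h}
    \wg_{\lm}^{\row(\alpha,\beta)}(x;t)=\det\left(
      h_{\lambda_i-\mu_j-i+j}[X_{(\alpha_j,\beta_i]}+T_{i-1}-T_{j-1}]
    \right)_{1\le i,j\le n}.
  \end{equation}
\end{thm}

The proof in \cite{Kim2} fills the diagram one cell at a time and attaches a
modified determinant to each partial filling. It treats the two formulas
separately and takes some twenty lemmas. Hwang, Jang, Kim, Song, and Song
\cite{HJKSS} added a second family of parameters, with proofs by recurrences in
the manner of Wachs that also require many technical lemmas. More recently,
Adilzhan and Yeliussizov \cite{AdY} used planar networks to obtain ribbon
decomposition determinants for flagged families defined by other tableau models.

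In this paper we prove \eqref{eq:e} and \eqref{eq:h} together, by removing all
entries equal to $N=\max_i\beta_i$ at once. Unless both sides vanish for a simple
reason, $N$ exceeds every lower bound, so $x_N$ can be removed from all entries
of a row of the matrix by the same relation. The terms of the resulting
expansion that are not indexed by partitions cancel, because they add up to
multiples of the next row. The induction therefore never leaves the class of
determinants in Theorem~\ref{thm:main}. It needs no partial fillings, modified
determinants, or lattice paths, and it uses only the generating functions of
$h_k$ and $e_k$ and elementary properties of determinants.

Removing one variable at a time is a familiar idea when there are no flags. For
the branching rule of dual stable Grothendieck polynomials, see \cite{Yel}. The
closest earlier argument is that of Motegi and Scrimshaw \cite{MS}, who prove the
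unflagged formulas by refining Johansson's computation \cite{Joh} of the
transition probabilities of last passage percolation. Iwao, Motegi, and Scrimshaw
\cite{IMS} derive branching rules for the unflagged determinants from free
fermions, and propose recovering the combinatorial models from the one-variable
case. Relations like those of Lemma~\ref{lem:rel}, and the treatment of the
degenerate cases in Section~\ref{sec:induction}, already appear in \cite{Kim2};
we prove here all that we use. Our contribution is the direct derivation of the
branching rule for the flagged determinants in Lemmas~\ref{lem:rows}
and~\ref{lem:expand}.

Section~\ref{sec:prelim} fixes the notation, Section~\ref{sec:main} merges the two
formulas into one statement, and Section~\ref{sec:proof} contains the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

Let $\NN=\{0,1,2,\dots\}$, let $n\ge1$, and let $\Par_n$ be the set of weakly
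decreasing sequences in $\NN^n$. We regard $\lambda\in\Par_n$ also as the set of
\emph{cells} $(i,c)$ with $1\le i\le n$ and $1\le c\le\lambda_i$, where $i$ is
the row, counted from the top, and $c$ is the column. The transpose of $\lambda$
is written $\lambda'$.

For $\mu\subseteq\lambda$, a \emph{reverse plane partition} (RPP) of shape $\lm$
assigns a positive integer $R(i,c)$ to each cell of $\lambda$ outside $\mu$, so
that the entries weakly increase along rows and down columns. If
$\mu\not\subseteq\lambda$, there are no RPPs of shape $\lm$. The weight of $R$ is
$\wt(R)=\prod_{k\ge1}x_k^{a_k}t_k^{b_k}$, where $a_k$ counts the columns in which
$k$ occurs and $b_k$ counts the entries of row $k$ that equal the entry directly
below them.

\subsection{Flagged refined dual stable Grothendieck polynomials}

Let $\lambda,\mu\in\Par_n$ and $\alpha,\beta\in\NN^n$. The polynomial
$\wg_{\lm}^{\row(\alpha,\beta)}(x;t)$ is the sum of $\wt(R)$ over the RPPs of shape
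$\lm$ whose $i$th row has entries in the interval $(\alpha_i,\beta_i]$ for all
$i$. The polynomial $\wg_{\lambda'/\mu'}^{\col(\alpha,\beta)}(x;t)$ is the sum of
$\wt(R)$ over the RPPs of shape $\lambda'/\mu'$ whose $i$th column has entries in
$(\alpha_i,\beta_i]$ for all $i$.

\subsection{Plethystic substitution}

We write $X_{(a,b]}=\sum_{a<k\le b}x_k$ and $T_m=\sum_{0<k\le m}t_k$, so that
$X_{(a,b]}=0$ for $a\ge b$ and $T_m=0$ for $m\le0$. We also put $t_k=0$ for
$k\le0$. Then $T_m=T_{m-1}+t_m$ for every $m\in\ZZ$.

If $Z=\sum_a y_a-\sum_b z_b$ is a difference of two finite sums of variables,
then $h_k[Z]$ and $e_k[Z]$ are determined by
\[
  \sum_{k\in\ZZ}h_k[Z]q^k=\frac{\prod_b(1-z_bq)}{\prod_a(1-y_aq)},\qquad
  \sum_{k\in\ZZ}e_k[Z]q^k=\frac{\prod_a(1+y_aq)}{\prod_b(1+z_bq)},
\]
read as power series in $q$. Thus both are $0$ for $k<0$ and $1$ for $k=0$. If
$Z$ is a sum of fewer than $k$ variables, then
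\begin{equation}\label{eq:few}
  e_k[Z]=h_k[-Z]=0.
\end{equation}
If $z$ is a variable or $0$, comparing coefficients gives, for all $k\in\ZZ$,
\begin{equation}\label{eq:pascal}
  h_k[Z+z]=h_k[Z]+z\,h_{k-1}[Z+z],\qquad e_k[Z+z]=e_k[Z]+z\,e_{k-1}[Z].
\end{equation}

\section{Main result}\label{sec:main}

We refer to the settings of \eqref{eq:h} and \eqref{eq:e} as \emph{type $h$} and
\emph{type $e$}. A statement that does not mention the type applies to both. For
integers $i\ge1$ and $c$, define the \emph{partner} of $(i,c)$, a parameter
$\tau_{i,c}$, and a constant $\delta$ as follows.
\[
  \begin{array}{c|ccc}
    & \text{partner of }(i,c) & \tau_{i,c} & \delta\\ \hline
    \text{type }h & (i+1,c) & t_i & 0\\
    \text{type }e & (i,c+1) & t_c & 1
  \end{array}
\]
The sequences $\mu\in\Par_n$ and $\alpha\in\NN^n$ will be suppressed from the
notation.

\begin{defn}
  In an RPP $R$ of shape $\lm$, give the cell $(i,c)$ the weight $\tau_{i,c}$ if
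  its partner lies in $\lm$ and has the same entry, and the weight $x_{R(i,c)}$
  otherwise. Let $G(\lambda,\beta)$ be the sum, over the RPPs of shape $\lm$ with
  $\alpha_i<R(i,c)\le\beta_i$ for all cells, of the product of the cell weights.
\end{defn}

In type $h$ the product of the cell weights is $\wt(R)$, since each value in a
column contributes its $x$-variable once, at its lowest occurrence. In type $e$
it is the weight of the transpose of $R$. Hence $G(\lambda,\beta)$ is the left
side of \eqref{eq:h} or \eqref{eq:e}, according to the type.

\begin{defn}
  For $i\ge1$, $b\in\NN$, and $m\in\ZZ$, let $r_i^b(m)$ be the row vector of
  length $n$ whose $j$th entry is
  \[
    \begin{cases}
      h_{m-\mu_j-i+j}[X_{(\alpha_j,b]}+T_{i-1}-T_{j-1}] & \text{in type $h$},\\
      e_{m-\mu_j-i+j}[X_{(\alpha_j,b]}+T_{m-1}-T_{\mu_j}] & \text{in type $e$}.
    \end{cases}
  \]
  We call $m-\mu_j-i+j$ the \emph{degree} of this entry. Let
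  \[
    D(\lambda,\beta)=
    \det\bigl(r_1^{\beta_1}(\lambda_1),\dots,r_n^{\beta_n}(\lambda_n)\bigr).
  \]
\end{defn}

With this notation, Theorem~\ref{thm:main} takes the following form.

\begin{thm}\label{thm:both}
  Let $\lambda,\mu\in\Par_n$ and $\alpha,\beta\in\NN^n$. If
  $\alpha_i\le\alpha_{i+1}+\delta$ and $\beta_i\le\beta_{i+1}+\delta$ for every
  $i<n$ with $\mu_i<\lambda_{i+1}$, then $G(\lambda,\beta)=D(\lambda,\beta)$.
\end{thm}

The unflagged formulas follow by taking $\alpha=(0,\dots,0)$ and
$\beta=(b,\dots,b)$ and letting $b\to\infty$.

\section{A proof of the Jacobi--Trudi formulas}\label{sec:proof}

\subsection{Relations among the rows}

If $m<i-n$, all entries of $r_i^b(m)$ have negative degree, so $r_i^b(m)=0$. In
particular $r_{n+1}^b(0)=0$, and all sums below are finite.

\begin{lem}\label{lem:rel}
  For $i\ge1$, $b\in\NN$, and $m\in\ZZ$, we have
  \begin{align}
    r_{i+1}^b(m)&=r_i^b(m-1)+\tau_{i,m-1}\,r_{i+1}^b(m-1),\label{eq:t}\\
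    r_{i+1}^b(m)&=\sum_{p<m}\Bigl(\prod_{p<c<m}\tau_{i,c}\Bigr)r_i^b(p).
                  \label{eq:tail}
  \end{align}
  If $b>\alpha_j$ for all $j$, then
  \begin{equation}\label{eq:x}
    r_i^b(m)=r_i^{b-1}(m)+
    \begin{cases}
      x_b\,r_i^b(m-1) & \text{in type $h$},\\
      x_b\,r_{i+1}^{b-1}(m) & \text{in type $e$}.
    \end{cases}
  \end{equation}
\end{lem}
\begin{proof}
  Entry by entry, \eqref{eq:t} is \eqref{eq:pascal} with $z=t_i$ in type $h$ and
  $z=t_{m-1}$ in type $e$. Iterating it gives \eqref{eq:tail}. If $b>\alpha_j$,
  then $X_{(\alpha_j,b]}=X_{(\alpha_j,b-1]}+x_b$, so the $j$th entry of
  \eqref{eq:x} is \eqref{eq:pascal} with $z=x_b$.
\end{proof}

\subsection{The branching rule}\label{sec:branch}

Let $N=\max_i\beta_i$. Throughout this subsection we assume that
\begin{equation}\label{eq:assume}
  \alpha_j<N\quad(1\le j\le n)\qquad\text{and}\qquad
  \beta_i\le\beta_{i+1}+\delta\quad(1\le i<n).
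\end{equation}
Put $\gamma_i=\min(\beta_i,N-1)$ and $\lambda_{n+1}=0$. For $1\le i\le n$ and
integers $c,p\le\lambda_i$, define
\[
  y_{i,c}=
  \begin{cases}
    0 & \text{if $\beta_i<N$},\\
    \tau_{i,c} & \text{if $\beta_i=N$ and the partner $(i',c')$ of $(i,c)$ has
      $c'\le\lambda_{i'}$},\\
    x_N & \text{otherwise},
  \end{cases}
\]
and $w_i(p)=\prod_{p<c\le\lambda_i}y_{i,c}$. The condition on the partner reads
$c\le\lambda_{i+1}$ in type $h$ and $c<\lambda_i$ in type $e$. For $\nu\in\Par_n$
with $\nu\subseteq\lambda$, let $w(\nu)=w_1(\nu_1)\cdots w_n(\nu_n)$. Sums over
$\nu$ will range over all such partitions.

\begin{lem}\label{lem:G}
  We have $G(\lambda,\beta)=\sum_\nu w(\nu)\,G(\nu,\gamma)$.
\end{lem}
\begin{proof}
  Take an RPP counted by $G(\lambda,\beta)$. The cells with entries less than
  $N$, together with $\mu$, form a partition $\nu$ such that
  $\mu\subseteq\nu\subseteq\lambda$ and $\nu_i=\lambda_i$ whenever $\beta_i<N$.
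  The restriction to $\nu/\mu$ is counted by $G(\nu,\gamma)$. Conversely, for any
  such $\nu$, an RPP counted by $G(\nu,\gamma)$ extends to one counted by
  $G(\lambda,\beta)$ on filling $\lambda/\nu$ with $N$'s, because all
  $\alpha_i<N$. For every other $\nu$ we have $w(\nu)G(\nu,\gamma)=0$.

  The extension does not change the weights of the cells of $\nu/\mu$, whose
  entries differ from $N$. A cell $(i,c)$ of $\lambda/\nu$ has the same entry as
  its partner exactly when the partner lies in $\lambda$, so its weight is
  $y_{i,c}$. These weights multiply to $w(\nu)$.
\end{proof}

The next two lemmas give the same rule for $D$. For $1\le i\le n$, let
\[
  u_i=\sum_{p\le\lambda_i}w_i(p)\,r_i^{\gamma_i}(p).
\]

\begin{lem}\label{lem:rows}
  We have $D(\lambda,\beta)=\det(u_1,\dots,u_n)$.
\end{lem}
\begin{proof}
  It suffices to show that $u_i$ is the $i$th row of the matrix of
  $D(\lambda,\beta)$ plus, if $i<n$, a multiple of the next row. If $\beta_i<N$,
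  then $u_i=r_i^{\beta_i}(\lambda_i)$. Let $\beta_i=N$. In type $e$,
  \eqref{eq:tail} and \eqref{eq:x} give
  \[
    u_i=r_i^{N-1}(\lambda_i)+x_N\,r_{i+1}^{N-1}(\lambda_i)=r_i^N(\lambda_i).
  \]
  In type $h$, put $\ell=\lambda_{i+1}$ and
  $S=\sum_{\ell<p\le\lambda_i}x_N^{\lambda_i-p}\,r_i^{N-1}(p)$. By \eqref{eq:tail}
  and by repeated use of \eqref{eq:x}, respectively,
  \[
    u_i=S+x_N^{\lambda_i-\ell}\,r_{i+1}^{N-1}(\ell+1),\qquad
    r_i^N(\lambda_i)=S+x_N^{\lambda_i-\ell}\,r_i^N(\ell).
  \]
  Expanding $r_{i+1}^N(\ell+1)$ once by \eqref{eq:x} and once by \eqref{eq:t}, we
  find
  \[
    r_{i+1}^{N-1}(\ell+1)+x_N\,r_{i+1}^N(\ell)=r_i^N(\ell)+t_i\,r_{i+1}^N(\ell).
  \]
  Therefore
  $u_i=r_i^N(\lambda_i)+x_N^{\lambda_i-\ell}(t_i-x_N)\,r_{i+1}^N(\lambda_{i+1})$.
  The vector $r_{i+1}^N(\lambda_{i+1})$ is zero if $i=n$. If $i<n$, it is the next
  row, since \eqref{eq:assume} forces $\beta_{i+1}=N$.
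\end{proof}

\begin{lem}\label{lem:expand}
  We have $\det(u_1,\dots,u_n)=\sum_\nu w(\nu)\,D(\nu,\gamma)$.
\end{lem}
\begin{proof}
  Expand the rows $u_n,u_{n-1},\dots,u_1$ by linearity, in this order. Consider
  a term in which each $u_k$ with $k>i$ has been replaced by
  $r_k^{\gamma_k}(\nu_k)$, where $\nu_k\le\lambda_k$. Put $m=\nu_{i+1}$, with
  $\nu_{n+1}=0$, so that $m\le\lambda_{i+1}\le\lambda_i$. We claim that the part
  of $u_i$ with $p<m$ contributes nothing.

  If $\beta_i<N$, this part is zero. If $\beta_i=N$, then $y_{i,c}=\tau_{i,c}$
  for all $c<m$, so by \eqref{eq:tail} this part is
  \[
    \sum_{p<m}w_i(p)\,r_i^{N-1}(p)=w_i(m-1)\,r_{i+1}^{N-1}(m).
  \]
  For $i=n$ it is zero. For $i<n$ we have $\beta_{i+1}\ge N-1$ by
  \eqref{eq:assume}, so $\gamma_{i+1}=N-1$ and the vector is a multiple of row
  $i+1$. This proves the claim. Thus at each stage we keep only the terms
  $p=\nu_i$ with $\nu_{i+1}\le\nu_i\le\lambda_i$, which gives the stated sum.
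\end{proof}

\subsection{Proof of Theorem~\ref{thm:both}}\label{sec:induction}

We use induction on $n+N$, where $N=\max_i\beta_i$. The first three cases below
are degenerate, and they include the base of the induction.

\medskip
\textbf{Case 1:} $\mu_k\ge\lambda_{k+1}$ for some $k<n$. The first $k$ rows of
the shape share no column with the others, so $G(\lambda,\beta)$ is the product
of the sums for rows $1,\dots,k$ and for rows $k+1,\dots,n$. The $(i,j)$ entry of
the matrix has negative degree for $j\le k<i$, so $D(\lambda,\beta)$ is the
product of the two corresponding diagonal minors. The factors agree by the
induction hypothesis, applied to the first $k$ and to the last $n-k$ entries of
$\lambda,\mu,\alpha,\beta$. (For the second factor in type $h$, substitute
$t_{s+k}$ for each $t_s$ on both sides.)

\medskip
\textbf{Case 2:} $n=1$ and $\lambda_1\le\mu_1$. Both sides are $1$ if
$\lambda_1=\mu_1$, and $0$ otherwise.

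\medskip
From now on we exclude these two cases. Then $\mu_i<\lambda_{i+1}$ for all $i<n$,
so the inequalities $\alpha_i\le\alpha_{i+1}+\delta$ and
$\beta_i\le\beta_{i+1}+\delta$ hold for all $i<n$. Moreover $\mu_i<\lambda_i$ for
all $i$: if $n>1$, use $\mu_i<\lambda_{i+1}\le\lambda_i$ for $i<n$, and
$\mu_n\le\mu_{n-1}<\lambda_n$.

\medskip
\textbf{Case 3:} $\alpha_k\ge N$ for some $k$. Row $k$ of the shape is nonempty
and cannot be filled, so $G(\lambda,\beta)=0$. Let $i\le k\le j$, and let
$d=\lambda_i-\mu_j+j-i$ be the degree of the $(i,j)$ entry. We have
$\lambda_i\ge\lambda_k>\mu_k\ge\mu_j$ and
\[
  \alpha_j\ge\alpha_k-\delta(j-k)\ge\beta_i-\delta(j-i),
\]
so $X_{(\alpha_j,\beta_i]}$ has at most $\delta(j-i)$ variables. In type $h$ the
entry is thus $h_d[-(t_i+\dots+t_{j-1})]$, with $j-i<d$. In type $e$ it is $e_d$
of at most $(j-i)+(\lambda_i-1-\mu_j)=d-1$ variables. It vanishes in both types,
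by \eqref{eq:few}. The first $k$ rows of the matrix are therefore supported on
the first $k-1$ columns, and $D(\lambda,\beta)=0$.

\medskip
\textbf{Case 4:} $\alpha_j<N$ for all $j$. Now \eqref{eq:assume} holds. We have
$\gamma_i\le\gamma_{i+1}+\delta$ for all $i<n$ and $\max_i\gamma_i=N-1$, so the
induction hypothesis gives $G(\nu,\gamma)=D(\nu,\gamma)$ for every
$\nu\in\Par_n$, whether or not it contains $\mu$. By Lemmas~\ref{lem:G},
\ref{lem:rows}, and~\ref{lem:expand},
\[
  G(\lambda,\beta)=\sum_\nu w(\nu)\,G(\nu,\gamma)
  =\sum_\nu w(\nu)\,D(\nu,\gamma)=D(\lambda,\beta).
\]
This proves Theorem~\ref{thm:both}, and with it Theorem~\ref{thm:main}. \qed

\begin{remark}
  The proof explains why the two formulas impose different conditions on
  $\beta$. When $\beta_i=N$, the cancellation in Lemma~\ref{lem:expand} needs
  only $\beta_{i+1}\ge N-1$. The stronger condition $\beta_{i+1}=N$ is needed for
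  the row operation in Lemma~\ref{lem:rows}, and that operation occurs only in
  type $h$.
\end{remark}

We finish with the form of \eqref{eq:e} conjectured by Grinberg
\cite[Theorem~1.5]{Kim2}.

\begin{cor}
  Under the hypotheses of \eqref{eq:e},
  \[
    \wg_{\lambda'/\mu'}^{\col(\alpha,\beta)}(x;t)=\det\left(
      e_{\lambda_i-\mu_j-i+j}(x_{\alpha_j+1},\dots,x_{\beta_i},
      t_{\mu_j+1},\dots,t_{\lambda_i-1})\right)_{1\le i,j\le n}.
  \]
\end{cor}
\begin{proof}
  The factorization of the determinant in Case 1 and its value in Case 2 depend
  only on the degrees of the entries, so they hold for this determinant as well
  as for that in \eqref{eq:e}. To compare the two, we may thus assume
  $\mu_i<\lambda_i$ for all $i$. Their $(i,j)$ entries coincide if
  $\mu_j<\lambda_i$. Otherwise $i>j$, the degree is negative, and both entries
  are $0$.
\end{proof}

\end{document}
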